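\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The sharp inequality for the sieve of Eratosthenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\Phi(x,y)$ for the number of positive integers up to $x$ whose prime factors all exceed $y$. We prove that $\Phi(x,y)<M_0x/\log y$ whenever $5\le y\le\sqrt x$, where $M_0=.567143\dots$ is the maximum of the Buchstab function on $[2,\infty)$. This replaces the constant $.6$ of Fan and Pomerance with the best possible one.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Phi(x,y)$ count the integers in $[1,x]$ that survive sieving by the primes up to $y$. Its size is governed by the Buchstab function $\omega$, the continuous solution of $(u\omega(u))'=\omega(u-1)$ for $u>2$ with $\omega(u)=1/u$ on $[1,2]$. The following is classical; see \cite[Chapter III.6]{T}.

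\medskip
\noindent{\bf Theorem A}. {\it For fixed $u>1$, we have $\Phi(y^u,y)\sim\omega(u)y^u/\log y$ as $y\to\infty$.}

\medskip
On $[2,3]$ one has $u\omega(u)=1+\log(u-1)$. Let $M_0=.56714329\dots$ be the solution of $M_0e^{M_0}=1$. By calculus,
\begin{equation}\label{eq:f}
f(w):=1+\log(w-1)-M_0w\le0\qquad(w>1),
\end{equation}
with equality at $w=1+1/M_0=2.7632\dots$. So an inequality $\Phi(x,y)<cx/\log y$ for $y_0\le y\le\sqrt x$ forces $c\ge M_0$, however large $y_0$ may be.

Fan \cite{F1} showed that $c=1$ is admissible, even for $2\le y\le x$. For $y\le\sqrt x$, Fan and Pomerance \cite{FP} obtained a much smaller constant.

\medskip
\noindent{\bf Theorem B}. {\it If $3\le y\le\sqrt x$, then $\Phi(x,y)<.6x/\log y$.}

\medskip
We know of no later improvement. Fan \cite{F2} has made de Bruijn's approximation to $\Phi(x,y)$ explicit, but the unconditional error term there exceeds $.04x/\log y$ for all $y\le10^{100}$. Here we show that $M_0$ itself is admissible.

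\begin{theorem}\label{th:main}
We have
\[
\Phi(x,y)<M_0\frac x{\log y}
\]
whenever $5\le y\le\sqrt x$, and also whenever $2\le y\le\sqrt x$ and $x\ge32$. Throughout the range $3\le y\le\sqrt x$, the inequality holds with $\frac9{25}\log5=.57939\dots$ in place of $M_0$.
\end{theorem}

We have seen that $M_0$ cannot be lowered. Letting $y\to5^-$ with $x=25$ or $x=31$ shows that neither the threshold $5$ nor the constant $\frac9{25}\log5$ can be lowered, and that $32$ cannot be replaced with $31$. The proof also gives a sharp comparison with the Mertens product.

\begin{theorem}\label{th:prod}
For $1000\le y\le\sqrt x$, we have
\[
\Phi(x,y)\le e^\gamma M_0\,x\prod_{p\le y}\Big(1-\frac1p\Big),
\]
and the constant $e^\gamma M_0=1.01012\dots$ is best possible.
\end{theorem}

As in \cite{FP}, we begin with $x<y^3$, where the survivors have at most two prime factors, and then iterate Buchstab's identity. In the iteration we normalize by the Mertens product, a device of de Bruijn \cite{Br} that is also used in \cite{F2}. The identity then becomes an averaging, so that nothing is lost and no separate sieve is needed for large $x$. The main work is for $x<y^3$. There we use bounds of the shape $\pi(v)\le v/(\log v-b)$, which produce the Buchstab function at a shifted argument, and we exploit cancellation between the fluctuations of $\pi(\sqrt x)$ and those of $\sum_{p\le\sqrt x}1/p$.

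For $y<71$ we rely on a table from \cite{FP}. The new numerical work involves only the primes below $1000$ and values of elementary functions.

\section{Two prime lemmas}
Throughout, $p$ and $q$ are primes and $q^+$ is the prime following $q$. With $B=.2614972\dots$ the Meissel--Mertens constant, put
\[
A(v)=\sum_{p\le v}\frac1p-\log\log v-B,\qquad b(s)=\min\Big\{1.112,\ 1+\frac{1.2311}s\Big\}.
\]
We shall use the estimates
\begin{align}
&\pi(v)>v/(\log v-\tfrac12)&&(v\ge67),\label{eq:pilow}\\
&0<A(v)<2/(\sqrt v\log v)&&(1<v\le10^8),\label{eq:A1}\\
&\pi(v)\le v/(\log v-b(\log v))&&(v\ge6),\label{eq:piup}\\
&|A(v)|\le.2/\log^3v&&(v\ge2{,}278{,}383).\label{eq:A2}
\end{align}
The first two are \cite[Theorems 2, 20]{RS} and the others are \cite[Corollary 5.3, Theorem 5.6]{D}. (A gap in \cite{D} was pointed out in \cite{B}. The underlying bounds for Chebyshev's function $\theta$ are reproved in \cite{B}, and \eqref{eq:A2} is reproved in \cite{BF}.)

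To a prime $q$ we attach the quantities
\[
V_q=\prod_{p<q}\Big(1-\frac1p\Big),\qquad \ell=\ell_q=\exp\Big(\sum_{p<q}\frac1p-B\Big),\qquad k=\pi(q)-1.
\]
Thus $\ell$ is close to $\log q$. Since $B=\gamma+\sum_p(\log(1-1/p)+1/p)$, the product $V_q\ell_q$ decreases to $e^{-\gamma}$ as $q\to\infty$, and
\begin{equation}\label{eq:mertens}
0<A(v)+\log\Big(e^\gamma\log v\prod_{p\le v}\Big(1-\frac1p\Big)\Big)<\frac1v\qquad(v\ge2).
\end{equation}
For $73\le q<1000$, define $R_q$, $C$ and $\ell_0$ by Table \ref{Ta:q}. For $q>1000$, put $R_q=e^\gamma M_0$, $C=M_0$ and $\ell_0=6.935$. Note that $R_q$ is non-increasing in $q$.

\begin{table}[ht]
\caption{The primes from 73 to 997.}\label{Ta:q}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$q$ interval&$R_q$&$C$&$\ell_0$&$V_q\log q\le$&$V_q\ell_q\ge$\\ \hline
$[73,89]$&1.0276&.5775&4.398&.55189&.56203\\
$[97,139]$&1.0197&.5728&4.622&.55616&.56179\\
$[149,211]$&1.0177&.5713&5.044&.55727&.56166\\
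$[223,523]$&1.0137&.5692&5.431&.55943&.56153\\
$[541,997]$&1.0125&.5684&6.315&.56011&.56149\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:q}
Let $q\ge73$.
\begin{enumerate}
\item[(i)] We have $\ell_0\le\ell\le\log q+.135$ and $C/\ell\le R_qV_q$.
\item[(ii)] We have $V_q\log q\ge.547$, and $V_q\log q\ge.552$ if $q\ge127$.
\item[(iii)] If $q\le10^8$, then $R_qV_q\log q\le M_0$.
\item[(iv)] If $q<1000$, then $\binom{k-1}2\le.078e^{7\ell/4}$. Otherwise $\binom{k-1}2\le\frac12e^{2\ell}/(\ell-1.112)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $q<1000$ this is a direct calculation, and we record the extreme cases. In the five intervals of Table \ref{Ta:q}, $V_q\log q$ is largest at $q=89$, $97$, $149$, $347$, $557$, respectively. Its least value is $.5474\dots$, at $q=113$, and for $q\ge127$ its least value is $.5527\dots$, at $q=199$. The maximum of $\ell-\log q$ is $.124\dots$, at $q=113$. The maximum of $\binom{k-1}2e^{-7\ell/4}$ is $.07797\dots$, at $q=103$.

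Let $q>1000$. Since $\sum_{p<1000}1/p=2.198080\dots$, we have $\ell>6.935$. As $\log(\ell/\log q)$ is the limit of $A(v)$ for $v\to q^-$, the rest of (i) and (ii) follows from \eqref{eq:A1}, \eqref{eq:A2} and $V_q\ell>e^{-\gamma}$. For (iii), let $v\to q^-$ in the inequality $\prod_{p\le v}(1-1/p)<e^{-\gamma}/\log v$, which holds for $1<v\le10^8$ by \cite[Theorem 23]{RS}.

For (iv) it suffices to show that $\pi(q)\le e^\ell/(\ell-1.112)$. Write $L=\log q$. If $q\le10^8$, then $\ell\ge L$ and we apply \eqref{eq:piup}. If $q>10^8$, then $\ell\ge L-.2/L^2$ and $b(L)<1.067$, so
\[
\frac{e^\ell}{\ell-1.112}\ge\frac{q(1-.2/L^2)}{L-1.112}\ge\frac q{L-1.067}\ge\pi(q).\qedhere
\]
\end{proof}

The second lemma concerns
\[
D(X)=X\Big(A(X)+\frac1{\log X}+\frac1{\log^2X}\Big)-\pi(X).
\]
The jumps of $XA(X)$ and $\pi(X)$ cancel, so $D$ can be bounded more accurately than either of them. We do this with the explicit formula, which was applied to Mertens sums in a similar way in \cite{R} and \cite{BF}.

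\begin{lemma}\label{lem:D}
Let $s=\log X$.
\begin{enumerate}
\item[(i)] If $80\le X\le1000$, then $D(X)\le3.22$.
\item[(ii)] If $\log1000\le s\le14.7$, then $s^3D(X)/X\le\tau s^2e^{-s/2}+.05s-3.15$ with $\tau=2.61$. When $s\ge9.5$ we may take $\tau=2.4$.
\item[(iii)] If $s\ge14.7$, then $s^3D(X)/X\le-1.8$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
D(X)=\sum_{p\le X}\Big(\frac Xp-1\Big)-X\Big(\log s+B-\frac1s-\frac1{s^2}\Big).
\]
The sum is convex in $X$, and the subtracted term has second derivative $(s^{-1}-6s^{-4})/X$. Hence, on an interval $[a,a']$,
\[
D(X)\le\max\{D(a),D(a')\}+\frac{(a'-a)^2}{8a\log a}.
\]
Part (i) now follows from these values:
\[
\begin{array}{c|ccccccc}
X&80&100&130&160&200&250&300\\
D(X)\le&2.85&2.85&2.97&2.93&2.91&2.86&2.89\\ \hline
X&350&400&500&600&700&800&1000\\
D(X)\le&2.80&2.69&2.56&2.30&2.21&2.07&1.67
\end{array}
\]
Part (iii) follows from \eqref{eq:A2} and the bound $\pi(X)\ge X(s^{-1}+s^{-2}+2s^{-3})$, valid for $X\ge88{,}789$ by \cite[Corollary 5.2]{D}.

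For (ii), write $\sigma=\log v$ and $s_0=\log1000$. Expressing $\pi(X)$ and $A(X)$ in terms of $\theta$ by partial summation, we get
\begin{equation}\label{eq:D}
\frac{D(X)}X=\frac1{s^2}-\frac1X\Big(J+\int_{1000}^X\frac{\theta(v)}{v\sigma^2}\,dv\Big)+\int_X^\infty\frac{v-\theta(v)}{v^2}\Big(\frac1\sigma+\frac1{\sigma^2}\Big)dv,
\end{equation}
where $J=\pi(1000)-\theta(1000)/s_0>29.56$. Put
\[
r(v)=v-\psi(v)-\log2\pi-\tfrac12\log(1-v^{-2}),\qquad m(v)=v^{1/2}+\tfrac43v^{1/3}+1.84,
\]
where $\psi$ is Chebyshev's second function. Costa Pereira \cite{CP} proved that $\psi(v)-\theta(v)<v^{1/2}+\frac43v^{1/3}$ for $v\le10^8$, so in this range
\begin{equation}\label{eq:rm}
v-\theta(v)\le r(v)+m(v).
\end{equation}
For $v>10^8$ we have $\psi(v)-\theta(v)<1.002v^{1/2}+3v^{1/3}$ by \cite[Theorem 6]{RS2}. We may therefore use \eqref{eq:rm} throughout \eqref{eq:D} at the cost of adding $8\times10^{-7}$.

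Consider first the contribution of $r$. Integrating the explicit formula gives
\[
Z(v):=\int_v^\infty\frac{r(\xi)}{\xi^2}\,d\xi=\sum_\rho\frac{v^{\rho-1}}{\rho(1-\rho)},
\]
where $\rho$ runs over the nontrivial zeros of $\zeta$. We have $\sum_\rho1/(\rho(1-\rho))=2+\gamma-\log4\pi<.0462$, and each term has positive real part. Any zeros off the critical line have $|\Im\rho|>3\times10^{12}$ by \cite{PT}. Since there are fewer than $T\log T$ zeros with $0<\Im\rho\le T$, it follows that $|Z(v)|\le.0462v^{-1/2}+10^{-10}$. After integration by parts, the contribution of $r$ to \eqref{eq:D} is
\[
\frac{Z(X)}s+\frac{1000Z(1000)}{Xs_0^2}+\frac1X\int_{1000}^XZ(v)\Big(\frac1{\sigma^2}-\frac2{\sigma^3}\Big)dv-\int_X^\infty Z(v)\Big(\frac1{\sigma^2}+\frac2{\sigma^3}\Big)\frac{dv}v,
\]
which is at most
\[
\frac{.0462}{s\sqrt X}\Big(1+\frac3s+\frac4{s^2}+\frac{2s}{s_0^2}\Big)+10^{-10}<\frac{.1}{s\sqrt X}+10^{-10}.
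\]

Next we claim that
\[
J+\int_{1000}^X\frac{v-m(v)}{v\sigma^2}\,dv\ge X\Big(\frac{.95}{s^2}+\frac{3.15}{s^3}\Big).
\]
At $X=1000$ the right side is below $29.5$. Since $m(v)\le1.48\sqrt v$ for $v\ge1000$, a comparison of derivatives reduces the claim to
\[
1.6375+.05(s-12.5)^2\ge1.48s^2e^{-s/2}.
\]
The two sides are separated by $2.24$ when $s_0\le s\le9$ and by $1.5$ when $s\ge9$, so the claim holds.

Finally, differentiation shows that $\int_s^\infty e^{-c\sigma}(\sigma^{-1}+\sigma^{-2})\,d\sigma\le e^{-cs}/(cs)$ for $0<c\le1$. For $c=\frac12$ and $s\ge s_0$ it gives the better bound $e^{-s/2}(2/s-1.25/s^2)$. We apply these to the three terms of $m$ in the last integral of \eqref{eq:D}. Altogether we obtain (ii) with $\tau$ replaced by
\[
2.1-1.25/s+2e^{-s/6}+1.84e^{-s/2}+10^{-6}se^{s/2}.
\]
This function decreases on $[s_0,14.7]$. It is below $2.61$ at $s_0$ and below $2.4$ at $9.5$.
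\end{proof}

\section{Small $y$}\label{sec:smally}
Let $N_q(x)$ count the positive integers $n\le x$ with no prime factor less than $q$. If $q$ is the least prime exceeding $y$, then $\Phi(x,y)=N_q(x)$.

We first dispose of the range $y^2\le x<q^2$, for all $y\ge3$. Here $\Phi(x,y)=\pi(x)-\pi(\sqrt x)+1$, so it suffices to show that
\begin{equation}\label{eq:u2}
\pi(x)-\pi(\sqrt x)+1<1.134x/\log x\qquad(x\ge9).
\end{equation}
For $x<121$ one checks $x=9$ and the primes; the worst case is $x=113$, which needs the constant $1.1295\dots$. For $x\ge121$, put $t=\log x$. The bound $\pi(x)\le x(1/t+1.2762/t^2)$ of \cite[Corollary 5.2]{D} reduces \eqref{eq:u2} to
\[
x(1.2762/t^2-.134/t)<\pi(\sqrt x)-1.
\]
The left side increases until $t=8.20\dots$, where it is less than $10$, and then decreases. At $x=13^2$, $17^2$, $23^2$, $31^2$ it is less than $4$, $5$, $6$, $8$, respectively. This proves \eqref{eq:u2}.

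Next let $y<5$. We have $N_3(x)\le(x+1)/2$ and $N_5(x)\le(x+2)/3$. Thus $N_5(x)\le\frac9{25}x$ for $x\ge25$. For $x\ge32$ we get $N_3(x)\le\frac{33}{64}x$ and, after a look at $32\le x<37$, also $N_5(x)\le\frac{13}{37}x$. Both $\frac{33}{64}\log3$ and $\frac{13}{37}\log5$ are less than $M_0$. So Theorem \ref{th:main} will follow once we show that
\begin{equation}\label{eq:goal}
N_q(x)\le M_0x/\log q\qquad(q\ge7,\ x\ge q^2).
\end{equation}

Suppose that $7\le q\le71$. For each such $q$, \cite[Table 1]{FP} gives a number $x_q$ with
\[
V_qx+2^{k-1}\le.6x/\log q\qquad(x\ge x_q),
\]
and reports a computation showing that $N_q(x)<.5664x/\log q$ for $q^2\le x<x_q$. (The extreme case is $N_{11}(199)=47$.) For $x\ge x_q$ we use the elementary bound $|N_7(v)-\frac4{15}v|\le\frac{14}{15}$ for $v\ge0$, also noted in \cite{FP}. Inclusion--exclusion over the $k-3$ primes in $[7,q)$ gives
\[
N_q(x)\le V_qx+\frac7{30}2^{k-1}\le\Big(\frac{23}{30}V_q\log q+.14\Big)\frac x{\log q}.
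\]
For these primes $V_q\log q<.555$, the maximum being at $q=59$. So the factor in parentheses is below $.5655$, and \eqref{eq:goal} holds for $q\le71$.

\section{At most two prime factors}
In this section $q\ge73$ and $1.6q^2<x<q^3$. We write
\[
t=\log x,\qquad b=b(t/2),\qquad w=\frac{t-b}\ell,\qquad\kappa=\frac{t-b}x\binom{k-1}2.
\]
Since $\log1.6>.47$, Lemma \ref{lem:q}(i) gives
\begin{equation}\label{eq:t}
t\ge2\ell+.2.
\end{equation}

\begin{lemma}\label{lem:E}
We have
\[
\frac{t-b}xN_q(x)\le1+\log(w-1)+\kappa+E,
\]
where $E\le8.7/\sqrt x$ in all cases, and $E\le-.3/t^2$ when $t\ge19$.
\end{lemma}
\begin{proof}
Put $X=\sqrt x$, $s=t/2>4.5$, $n=\pi(X)$ and $g=1/(s-b)$. As in \cite[Section 5]{FP}, we count $1$, the primes, and the products of two primes, and obtain
\begin{equation}\label{eq:count}
N_q(x)=\pi(x)+\sum_{q\le p\le X}\pi(x/p)-\binom n2+\binom{k-1}2.
\end{equation}
The sum $S(v)=\sum_{q\le p\le e^v}1/p$ is nonnegative. It is also at least $\log(v/\ell)+A(e^v)$, with equality at $v=s$. As $\ell<s$, \eqref{eq:piup} and partial summation give
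\begin{align*}
\frac1x\sum_{q\le p\le X}\pi(x/p)&\le\sum_{q\le p\le X}\frac1{p(t-b-\log p)}=gS(s)-\int_0^s\frac{S(v)\,dv}{(t-b-v)^2}\\
&\le\int_\ell^s\frac{dv}{v(t-b-v)}+gA(X)-\int_\ell^s\frac{A(e^v)\,dv}{(t-b-v)^2}.
\end{align*}
The first integral in the last line equals $(\log(w-1)+\log(sg))/(t-b)$. We substitute $A(X)=(n+D(X))/X-s^{-1}-s^{-2}$ and remove $n$ by completing the square:
\[
\frac{gn}X-\frac{n(n-1)}{2X^2}\le\frac12\Big(g+\frac1{2X}\Big)^2\le\frac{g^2}2+\frac{.51g}X.
\]
With $h=(t-b)g=2+b/(s-b)$, this proves the stated inequality for
\[
E=E_1+E_2+h\,\frac{D(X)+.51}X,
\]
where
\begin{align*}
E_1&=\frac{(t-b)\pi(x)}x-1+\log(sg)+h\Big(\frac g2-\frac1s-\frac1{s^2}\Big),\\
E_2&=-(t-b)\int_\ell^s\frac{A(e^v)\,dv}{(t-b-v)^2}.
\end{align*}

If $X\le10^8$, then $E_2\le0$ by \eqref{eq:A1}. Otherwise $t>36.8$ and $\ell\ge.33t$. On $[.33t,.5t]$ we then have $-A(e^v)\le.2/v^3$ and $v(t-b-v)\ge.21t^2$, so
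\begin{equation}\label{eq:E2}
E_2\le\frac{.2t\log(50/33)}{(.21t^2)^2}<\frac{.24}{s^3}.
\end{equation}

To estimate $E_1$, let $b_1=1+1.2311/t$. By \eqref{eq:piup},
\[
\frac{(t-b)\pi(x)}x-1\le\min\Big\{0,\frac{b_1-b}{t-b_1}\Big\}\le(b_1-b)\Big(\frac1t+\frac1{t^2}\Big).
\]
The other terms of $E_1$ add up to
\[
\frac{b-1}s+\frac{b^2+b-4}{2s^2}+\sum_{j\ge3}\frac{c_j}{s^j},\qquad c_j=\frac{b^j}j+\frac{j-1}2b^{j-1}-b^{j-2}.
\]
Each $c_j$ increases with $b\in[1,1.112]$, whence $c_3\le.583$ and $c_j\le1.21\cdot1.7^{j-4}$ for $j\ge4$. Let $s_1=1.2311/.112=10.99\dots$. Substituting $b=1.112$ for $s\le s_1$ and $b=1+1.2311/s$ for $s\ge s_1$, we find that
\begin{align}
s^3E_1&\le Q(s):=.056s^2-.5459s+.737+\frac{1.21}{s-1.7}&&(s\le s_1),\label{eq:E1a}\\
s^3E_1&\le2.48-.0766s&&(s\ge s_1).\label{eq:E1b}
\end{align}

We now combine these bounds with Lemma \ref{lem:D}. Suppose first that $s\le s_0=\log1000$. The convex function $Q$ is negative at $4.5$ and at $s_0$, and $h<2.33$. Thus $E\le2.33\cdot3.73/X<8.7/X$.

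For $s\ge s_0$ put
\begin{align*}
d_\tau(s)&=\tau s^2e^{-s/2}+.51s^3e^{-s}+.05s-3.15,\\
G_\tau(s)&=Q(s)+\max\{2.11d_\tau(s),\,2.2d_\tau(s)\}.
\end{align*}
Both functions are convex. When $s_0\le s\le s_1$ we have $2.11<h<2.2$, and so $s^3E\le G_\tau(s)$ by \eqref{eq:E1a}, with $\tau$ as in Lemma \ref{lem:D}(ii). Now
\[
G_{2.61}(s_0)<2.74,\qquad G_{2.61}(8)<1.03,\qquad G_{2.61}(9.5)<0.
\]
The tangent at $s_0$ to the convex function $8.7s^3e^{-s}$ exceeds $2.86$ at $s_0$ and $1.09$ at $8$. Its tangent at $8$ exceeds $1.49$ at $8$ and is positive at $9.5$. Hence $E\le8.7/X$ for $s_0\le s\le9.5$. Also $G_{2.4}(9.5)<-.85$ and $G_{2.4}(11)<-1.3$, so $s^3E\le-.075s$ for $9.5\le s\le s_1$.

Finally, let $s\ge s_1$. Since $d_{2.4}<-1.39$ at $s_1$ and at $14.7$, parts (ii) and (iii) of Lemma \ref{lem:D} give $s^3(D(X)+.51)/X<-1.39$. By \eqref{eq:E2}, \eqref{eq:E1b} and $h>2$,
\[
s^3E\le2.48-.0766s+.24-2.78<-.075s.
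\]
Thus $E\le-.075/s^2=-.3/t^2$ for all $s\ge9.5$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $N_q(x)\le R_qV_qx$. If $q>10^8$, then $N_q(x)\le(1-.16/t^2)R_qV_qx$. If $q>10^8$ and $x\le q^{5/2}$, then $N_q(x)\le.9994R_qV_qx$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:E},
\begin{equation}\label{eq:Psi}
N_q(x)\le\frac{Cx}\ell\Big(1+\frac\Psi{Cw}\Big),\qquad\Psi:=1+\log(w-1)-Cw+\kappa+E.
\end{equation}
Since $C/\ell\le R_qV_q$, the first assertion will follow from $\Psi\le0$.

\medskip
\noindent{\bf The case when $q<1000$.}
Here $b=1.112$ and $\ell_0\le\ell<7$. By \eqref{eq:t}, $w\ge w_*:=2-.912/\ell>1.79$. Inserting $t=w\ell+1.112$ in Lemmas \ref{lem:q}(iv) and \ref{lem:E}, we get $\Psi\le F(w,\ell)$, where
\[
F(w,\ell)=1+\log(w-1)-Cw+5e^{-w\ell/2}+.0257w\ell e^{-(w-7/4)\ell}.
\]
Note that
\begin{equation}\label{eq:Fww}
\frac{\partial^2F}{\partial w^2}\ge-\frac1{(w-1)^2}+H,\qquad H:=.0257\ell^2(w\ell-2)e^{-(w-7/4)\ell}>0.
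\end{equation}
We deduce that $F<0$ from the values in Table \ref{Ta:F}.

\begin{table}[ht]
\caption{Lower bounds for $-10^4F(w,\ell_0)$.}\label{Ta:F}
\begin{tabular}{|c|rrrrrrrr|}\hline
$q$ interval&$w=w_*$&2&2.2&2.4&2.5&2.6&2.7&2.8\\ \hline
$[73,89]$&26&181&141&84&73&80&107&154\\
$[97,139]$&69&216&142&46&17&9&22&57\\
$[149,211]$&215&368&255&111&62&36&34&57\\
$[223,523]$&283&446&305&123&59&20&7&21\\
$[541,997]$&418&608&425&186&101&45&19&24\\ \hline
\end{tabular}
\end{table}

For $w\ge2$, $F$ decreases in $\ell$, so we may take $\ell=\ell_0$. For $w\ge2.8$ it also decreases in $w$. Between consecutive nodes $a<a'$ in $[2,2.8]$, \eqref{eq:Fww} shows that $F$ exceeds its larger endpoint value by at most $(a'-a)^2/(8(a-1)^2)$. In units of $10^{-4}$ these six errors are at most $50$, $35$, $7$, $6$, $5$, $5$. So $F<0$ for $w\ge2$.

On $[w_*,2]$ the function $(w-1)^2H$ is decreasing, its logarithmic derivative being at most $2.54+.75-\ell$. At $w=2$ it equals $.0257\ell^2(2\ell-2)e^{-\ell/4}>1$. So $F$ is convex on $[w_*,2]$, and only $w=w_*$ remains. We have
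\[
\ell^2\frac d{d\ell}F(2-.912/\ell,\ell)\le.64-7.88\ell^2e^{-\ell}-.0257e^{.912}\ell^2e^{-\ell/4}\Big(\frac\ell2-2.228\Big).
\]
The last two terms, taken with their signs, are at most $-.70$ and $.02$ on $[4.398,6]$, and at most $-.35$ and $-.39$ on $[6,7]$. So we may again take $\ell=\ell_0$, and Table \ref{Ta:F} applies.

\medskip
\noindent{\bf The case when $q>1000$.}
Now $\Psi=f(w)+\kappa+E$ with $f$ as in \eqref{eq:f}, and $\ell\ge6.935$, $1<b\le1.112$.

Suppose that $w\le2$, so that $z:=t-2\ell$ lies in $[.2,b]$. By concavity,
\[
f(w)\le f(2)-f'(2)(b-z)/\ell\le-.134-.43(1-z)/\ell.
\]
Lemmas \ref{lem:q}(iv) and \ref{lem:E} give $\kappa\le1.42e^{-z}/\ell$ and $E\le.008$. Since $1.42e^{-z}-.43(1-z)\le.82$, we have $\Psi<-.007$.

For $w\ge2$, Lemma \ref{lem:q}(iv) gives
\begin{equation}\label{eq:kappa}
\kappa\le\frac{w\ell e^{-1-(w-2)\ell}}{2(\ell-1.112)^2},
\end{equation}
and therefore $\kappa+E\le K(w):=.0377we^{-6.935(w-2)}+5.28e^{-3.4675w}$. On $[2,2.6]$, $f$ increases and $K$ decreases. So the values
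\[
\begin{array}{c|ccccc}
[a,a']&[2,2.1]&[2.1,2.25]&[2.25,2.4]&[2.4,2.53]&[2.53,2.6]\\ \hline
-f(a')\ge&.0956&.0529&.0246&.0096&.0045\\
K(a)\le&.0806&.0433&.0172&.0070&.0033
\end{array}
\]
show that $\Psi<-.001$ for all $w\le2.6$.

Let $w\ge2.6$. Then $t>19$, so $t^2E\le-.3$. The bound for $t^2\kappa$ that comes from \eqref{eq:kappa} and $t\le w\ell+1.112$ decreases in both $w$ and $\ell$. On the intervals $[2.6,2.67]$, $[2.67,2.71]$, $[2.71,\infty)$ it is at most $.57$, $.38$, $.295$, respectively. On the same intervals $t^2f(w)$ is at most $-.52$, $-.16$, $0$. Hence $\Psi<0$, and the first assertion is proved.

If $q>10^8$, then $\ell>18.4$, and the same bound gives $t^2\kappa<.01$ for $w\ge2.6$. Thus $\Psi\le-.29/t^2$ for every $w$. As $M_0w<1.71$, the second assertion follows from \eqref{eq:Psi}. If $x\le q^{5/2}$, then $w\le2.6$ and $\Psi/(M_0w)<-.0006$, which is the third.
\end{proof}

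\section{Iteration}
Separating the multiples of $q$ gives Buchstab's identity, and the densities $V_q$ satisfy the same relation:
\begin{equation}\label{eq:buch}
N_q(x)=N_{q^+}(x)+N_q(x/q),\qquad V_q=V_{q^+}+V_q/q.
\end{equation}
So $N_q(x)/(V_qx)$ is a weighted average of the corresponding ratios for the pairs $(x,q^+)$ and $(x/q,q)$.

\begin{lemma}\label{lem:all}
For all $q\ge73$ and $x\ge q^2$, we have $N_q(x)\le R_qV_qx$.
\end{lemma}
\begin{proof}
We use induction on $\lfloor x\rfloor$ and, for given $x$, downward induction on $q$. Write $L=\log q$ and $P(v)=v/(\log v-1.112)$. There are four cases.

(a) Suppose that $x<(q^+)^2$. Every composite number counted by $N_q(x)$ is $qp$ with $q\le p\le x/q$. Hence
\[
N_q(x)\le U(x):=P(x)-\pi(q)+3+\frac{x-q^2}{2q}.
\]
With $T=2L-1.112$, we have
\[
U'(x)\le\frac{T-1}{T^2}+\frac1{2q}\le\frac{.502+.03}L<V_q,
\]
so it suffices to show that $U(q^2)\le R_qV_qq^2$. For the ten primes from $73$ to $113$, the ratio $U(q^2)/(V_qq^2)$ is at most
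\[
1.022,\ 1.017,\ 1.017,\ 1.013,\ 1.005,\ 1.006,\ 1.011,\ 1.012,\ 1.016,\ 1.017,
\]
respectively, and each of these is below $R_q$. For $q\ge127$, \eqref{eq:pilow} gives $\pi(q)-3\ge q/L$. Then
\[
\frac{LU(q^2)}{q^2}\le\frac LT-\frac1q<.557<R_qV_qL,
\]
by Lemma \ref{lem:q}(ii) and the fact that $L/T-1/q$ is decreasing.

(b) Suppose that $(q^+)^2\le x\le1.6q^2$, and put $v=x/q$. We have
\[
N_q(v)=\pi(v)-\pi(q)+2\le P(v)-\frac q{L-.5}+2.
\]
We claim that the right side is at most $.547v/L$. Since $P'(v)>.547/L$ on $[q,1.6q]$, it is enough to take $v=1.6q$. There the claim follows from
\[
.375+\frac{.642}{L-.642}-\frac{.3125}{L-.5}+\frac{1.25L}q\le.547,
\]
whose left side is decreasing in $q$ and is below $.543$ at $q=73$. Thus $N_q(x/q)\le V_qx/q$. Now \eqref{eq:buch} and the induction hypothesis give the result, since $1<R_{q^+}\le R_q$.

(c) If $1.6q^2<x<q^3$, we apply Lemma \ref{lem:two}.

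(d) If $x\ge q^3$, then $x\ge(q^+)^2$ and $x/q\ge q^2$. The induction hypothesis applies to both terms in \eqref{eq:buch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prod}]
Let $q$ be the least prime exceeding $y$. If $x\ge q^2$, we apply Lemma \ref{lem:all}. Otherwise $\Phi(x,y)\le\pi(x)<.544x/\log y$ by \eqref{eq:piup}, while the product exceeds $.556/\log y$ by \eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:mertens}. The constant is best possible by Theorem A and Mertens' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Section \ref{sec:smally} it remains to prove \eqref{eq:goal} for $q\ge73$. For $q\le10^8$ it follows from Lemmas \ref{lem:all} and \ref{lem:q}(iii).

Let $q>10^8$ and $R=e^\gamma M_0$. Now $V_q$ may exceed $e^{-\gamma}/\log q$, but \eqref{eq:A2} and \eqref{eq:mertens} give
\begin{equation}\label{eq:Vbig}
RV_q\le\frac{M_0}{\log q}\exp\Big(\frac{.21}{\log^3q}\Big),\qquad\frac{.21}{\log^3q}<.000034.
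\end{equation}
So it suffices to improve Lemma \ref{lem:all} by the factor $1-.21/\log^3q$.

For these primes $L/T<.52$ in case (a), so cases (a) and (b) give $N_q(x)\le V_qx<.99RV_qx$ for $q^2\le x\le1.6q^2$. Together with Lemma \ref{lem:two}, this shows that
\begin{align}
N_q(x)&\le.9994RV_qx&&(q^2\le x\le q^{5/2}),\label{eq:gain1}\\
N_q(x)&\le(1-.16/\log^2x)RV_qx&&(q^2\le x<q^3).\label{eq:gain2}
\end{align}
The factor $1-.16/\log^2x$ increases with $x$, so the induction in case (d) extends \eqref{eq:gain2} to all $x\ge q^2$. This is enough when $x\le q^{7/2}$, since then
\[
.16/\log^2x\ge.013/\log^2q>.21/\log^3q.
\]

Suppose that $q^{7/2}\le x<q^{9/2}$, and let $q_1$ be the least prime exceeding $x^{1/3}$. Repeated use of \eqref{eq:buch} gives
\[
N_q(x)=N_{q_1}(x)+\sum_{q\le p<q_1}N_p(x/p),\qquad V_q=V_{q_1}+\sum_{q\le p<q_1}\frac{V_p}p.
\]
Lemma \ref{lem:all} applies to every term of the first identity, and \eqref{eq:gain1} applies to the terms with $p>x^{2/7}$. By \eqref{eq:A2} and \eqref{eq:mertens}, these have total weight
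\[
\sum_{x^{2/7}<p\le x^{1/3}}\frac{V_p}p=\prod_{p\le x^{2/7}}\Big(1-\frac1p\Big)-\prod_{p\le x^{1/3}}\Big(1-\frac1p\Big)\ge\frac{.499e^{-\gamma}}{\log x}\ge.11V_q.
\]
Therefore
\begin{equation}\label{eq:gain3}
N_q(x)\le(1-.000066)RV_qx.
\end{equation}
If $x\ge q^{9/2}$, then $x\ge(q^+)^{7/2}$ and $x/q\ge q^{7/2}$. So \eqref{eq:buch} and induction extend \eqref{eq:gain3} to all $x\ge q^{7/2}$. In view of \eqref{eq:Vbig}, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
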